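\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact quantum phase boundaries and time-of-flight pictures of bosons in a square optical superlattice from a convergent hopping expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hopping expansion determines the exact boundaries of the Mott and charge-density-wave lobes of the Bose-Hubbard model on a square superlattice. Both edges of every lobe are real analytic in the hopping for as long as the charge gap stays open, and the susceptibility has a simple pole on them. No small parameter and no cutoff on the occupation numbers is needed. An explicit resummation of the first $p$ process-chain orders converges to the edges exponentially fast in $p$, uniformly away from the tip, and replaces the uncontrolled extrapolation of finite orders. The same formula converges to the exact momentum distribution, and hence to the time-of-flight pictures, throughout the lobes.
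\end{abstract}

\maketitle

- {\it Introduction.} - Ultracold atoms in optical lattices \cite{greiner} realize the transition between a Mott insulator and a superfluid \cite{fisher} in a setting where theory can be tested quantitatively. A superlattice adds charge-density-wave (CDW) insulators, whose lobes alternate with the Mott lobes.

The most accurate analytical phase diagrams come from series in the hopping: the strong-coupling expansion \cite{monien}, and the effective potential theory \cite{santos,wang13} evaluated with process chains \cite{teichmann}. For the square superlattice, Wei, Zhang and Jiang \cite{wei} reached eighth order, applied a ratio test, and extrapolated linearly in the inverse order. They obtained time-of-flight pictures from the lowest re-summed order. Later work on homogeneous lattices used Pad\'e approximants \cite{wang18} and hypergeometric fits \cite{sanders}. Such calculations agree well with Monte-Carlo data, but they assume that the series knows where the boundary is. This is not automatic. A radius of convergence can be set by a complex singularity, and the usual perturbation theory gives analyticity only in a disc that shrinks with the volume.

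Rigorous work has established the Mott phase at small hopping \cite{ffu}, and both phases for hard-core bosons in a staggered potential \cite{alssy}. Analytic ground states and isolated quasiparticles are known for weak perturbations of decoupled sites \cite{yarotsky,yarotskyqp}. Recent Lee-Yang arguments give gaps of spin systems in a nonzero field \cite{lygap}. None of these results controls the hopping series along a whole lobe.

In this letter we supply that control. We first derive correlation inequalities from a dimer representation. We then carry analyticity in the hopping from a strong source field down to zero field, and show that the particle and hole poles are isolated. Convergent formulas for the phase diagram and the time-of-flight pictures follow.

\medskip
- {\it The model and the hopping series.} - We set $U=1$. On a torus of $N_s=L^2$ sites, $L$ even, the Hamiltonian of Ref.~\cite{wei} is $H-\mu\hat N$ with
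\begin{equation}
H=-t\sum_{x\sim y}a_x^\dagger a_y+\frac12\sum_x\hat n_x(\hat n_x-1)-\Delta\mu\sum_{x\in A}\hat n_x ,\qquad 0<\Delta\mu<1 .
\end{equation}
The first sum runs over ordered nearest-neighbor pairs. Fix a Mott filling $(n_A,n_B)=(\nu,\nu)$ or a CDW filling $(\nu,\nu-1)$, with $\nu\ge1$, and put $\rho=(n_A+n_B)/2$ and $N=\rho N_s$. If $E_M$ is the lowest energy of $H$ with $M$ particles, the edges of the lobe and the charge gap are
\[
\mu_+^L=E_{N+1}-E_N,\qquad \mu_-^L=E_N-E_{N-1},\qquad g^L=\mu_+^L-\mu_-^L .
\]
At $t=0$ the gap is $1-\Delta\mu$ (Mott) or $\Delta\mu$ (CDW). The tip of the lobe is the first hopping at which it closes,
\begin{equation}
t_*=\sup\Big\{t_1:\ \liminf_{L\to\infty}\,\min_{0\le t\le t_1}g^L(t)>0\Big\}.
\end{equation}

Let $\Psi$ be the $N$-particle ground state and $K=H-E_N-\mu(\hat N-N)$. With imaginary-time evolution generated by $K$, define
\[
G(x,y;\tau)=\langle \hat T a_x(\tau)a_y^\dagger(0)\rangle_\Psi,\qquad
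\chi_{xy}=\int_{-\infty}^\infty G(x,y;\tau)\,d\tau,\qquad \chi^L=\frac1{N_s}\sum_{x,y}\chi_{xy}.
\]
Up to sign, $\chi$ is the sum of the entries of the matrix $\mathbb C_2$ of Ref.~\cite{wei}, so its Taylor coefficients in $t$ are sums of process chains. The momentum distribution per site is
\begin{equation}\label{nk}
n^L({\bf k})=\frac1{N_s}\sum_{x,y}\overline{w_x({\bf k})}\,w_y({\bf k})\,e^{i{\bf k}\cdot(x-y)}\langle a_x^\dagger a_y\rangle .
\end{equation}
Here $w_x$ is the bounded Wannier envelope of the sublattice of $x$, and $x-y$ is a shortest displacement on the torus.

Given a series $F=\sum_kF_kt^k$ and a number $w>0$, substitute $t=-w\ln(1-v)$ and truncate at order $p$ in $v$. This is the classical Karamata-Stirling summation,
\begin{equation}\label{sum}
S_p^wF(t)=\sum_{j=0}^{p}\frac{(1-e^{-t/w})^j}{j!}\sum_{k=0}^{j}\genfrac{[}{]}{0pt}{}{j}{k}\,k!\,w^kF_k ,
\end{equation}
where the brackets are unsigned Stirling numbers of the first kind. Only $F_0,\dots,F_p$ enter.

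\medskip\noindent{\bf Theorem.} {\it For every filling above, $t_*>0$ and the following hold.

(a) The limits $\mu_\pm(t)=\lim_L\mu^L_\pm(t)$ exist and are real analytic on $[0,t_*)$. If $t_*$ is finite, then $\mu_+-\mu_-\to0$ as $t\uparrow t_*$.

(b) The limit $\Gamma=\lim_L1/\chi^L$ is positive inside the lobe and extends analytically to a neighborhood of $\{0\le t<t_*,\ \mu_-\le\mu\le\mu_+\}$. At the edges, $\chi=Z_\pm/|\mu-\mu_\pm|+O(1)$ with $1/2\le Z_\pm<\infty$.

(c) The limit $n({\bf k})=\lim_Ln^L({\bf k})$ exists and is real analytic in $t$ on $[0,t_*)$.

(d) For each $t_1<t_*$ there are $C,w_0>0$ such that, for $F=\mu_+$, $\mu_-$ or $n({\bf k})$, all $w\le w_0$ and all $p$,}
\begin{equation}\label{rate}
\max_{0\le t\le t_1}\big|F(t)-S_p^wF(t)\big|\le Ce^{t_1/w}\exp\Big(-\frac p2\,e^{-t_1/w}\Big).
\end{equation}

The error is exponentially small in $p$ at fixed $w\le w_0$. The choice $w=(\ln p)^{-1/2}$ requires no knowledge of $w_0$ and gives the error $\exp(-p^{1-o(1)})$.

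As in the series literature, the phase boundary is the line where the gap closes and $\chi$ diverges. We do not prove condensation beyond this line, or a rate of convergence at the tip itself. The constants are not evaluated numerically.

We drop the superscript $L$ until the thermodynamic limit is taken. Inequalities between vectors refer to the occupation basis, in which $e^{-\tau K}$ has nonnegative entries. For $t>0$ each particle-number sector has a unique, strictly positive ground state. We work with $t>0$; the finite-volume estimates extend to $t=0$ by continuity.

\medskip
- {\it Dimer representation and correlation inequalities.} - Give every site $m$ slots, and divide the time interval $[-\beta,\beta]$ into levels with spacing $\epsilon=1/m$. Split each slot $v$ of each level into vertices $v^{\rm in}$ and $v^{\rm out}$, joined by an {\it idle edge} of weight 1. Join every out-vertex of site $x$ to every in-vertex of site $y$ on the next level with weight $M_{xy}/m$. Here $M_{xx}=1+\epsilon\mu_x$ with $\mu_x=\mu+\Delta\mu\,1_{x\in A}$, while $M_{xy}=\epsilon t$ for neighbors and $M_{xy}=0$ otherwise. Remove $N$ in-vertices from the first level and $N$ out-vertices from the last.

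A perfect matching of this graph is a system of $N$ world lines that never share a slot; unused slots carry idle edges. Represent states as polynomials, with $a_x^\dagger=\zeta_x$ and $a_x=\partial/\partial\zeta_x$. After summing over slots, one time step substitutes $\zeta_x\to\sum_yM_{xy}\zeta_y$ and then multiplies the component with occupations $(n_x)$ by
\[
\prod_x\prod_{j=0}^{n_x-1}\Big(1-\frac jm\Big)=1-\frac\epsilon2\sum_xn_x(n_x-1)+O(\epsilon^2).
\]
In each sector the step is therefore $1-\epsilon(H-\mu\hat N)+O(\epsilon^2)$.

Call a further removed vertex a {\it defect}. To leading order in $1/m$, an in-defect inserts $a^\dagger$ and an out-defect inserts $a/m$. Letting $m\to\infty$ and then $\beta\to\infty$, ratios of matching sums thus converge to time-ordered correlations in $\Psi$. Functions of the occupation numbers may be inserted on any level. These limits are taken at fixed $L$, in finite-dimensional sectors. Equal-time products are limits of insertions at distinct times.

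We use the familiar switching of paths in two dimer configurations \cite{switch,geometric}. Superimpose two matchings with disjoint sets of defects and discard their common edges. What remains consists of disjoint loops and paths. Orient the edges of copy 1 from out to in, and those of copy 2 from in to out. A path starts at an $a^\dagger$ of copy 1 or an $a$ of copy 2, and ends at an $a$ of copy 1 or an $a^\dagger$ of copy 2. Exchanging the copies along a path reverses it, preserves the total weight, and moves each of its end defects to the other copy.

Part of a path or loop can be reversed after cutting edges. A level can be crossed only through an idle edge. Whichever copy owns the cut edges, the outcome is as follows.
\begin{quote}
(S) Cutting an oriented arc at idle edges $v$ (its start) and $v'$ (its end), and reversing it, inserts $a_v,a_{v'}^\dagger$ in copy 1 and $a_v^\dagger,a_{v'}$ in copy 2.
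\end{quote}
If one end of the arc is already a defect, only one cut is made. The sum over the $m$ slots of a cut cancels the factor $1/m$ of its out-defect, so cuts are simply summed over sites.

Put all defects in copy 1 and reverse the path leaving a given $a^\dagger$. Induction on the number of defects gives the Wick bound
\begin{equation}\label{wick}
0\le\langle\hat T a_1\cdots a_j\,a^\dagger_{1'}\cdots a^\dagger_{j'}\rangle\le\sum_{\pi\in S_j}\prod_iG_{i,\pi(i)'} .
\end{equation}
Next put $a_1,a^\dagger_{1'}$ in copy 1 and $a_2,a^\dagger_{2'}$ in copy 2, and reverse the path leaving $1'$. This gives $G_{11'}G_{22'}\le\langle\hat Ta_1a_2a^\dagger_{1'}a^\dagger_{2'}\rangle+G_{12'}G_{21'}$. Together with (\ref{wick}), it bounds the connected correlation that appears in a $t$-derivative:
\begin{equation}\label{dG}
|\partial_tG(x,y;\tau)|\le\sum_{z\sim z'}\int G(x,z';\tau-\sigma)\,G(z,y;\sigma)\,d\sigma .
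\end{equation}

If a box contains $y$ but not $x$, the path from $y$ to $x$ uses a hopping edge across the boundary of the box. Cut that edge and reverse the initial arc. Its weight $\epsilon t/m$, the $m^2$ choices of slots and the new out-defect combine to $\epsilon t$. Cuts on the level of an existing defect vanish in the limit. We obtain a Simon inequality \cite{simon}, of the kind proved for dimers and the quantum XY model in Ref.~\cite{geometric}:
\begin{equation}\label{simon}
G(x,y;\tau)\le t\sum_{z\sim z'\ {\rm across\ the\ boundary}}\int G(x,z';\tau-\sigma)\,G(z,y;\sigma)\,d\sigma .
\end{equation}

\medskip
- {\it The Green's function inside a lobe.} - Suppose $\gamma_+=\mu_+-\mu$ and $\gamma_-=\mu-\mu_-$ are positive, and put $\gamma=\min\gamma_\pm$. Apply (\ref{wick}) with all creation operators at one time and all annihilation operators at another. Since the sector ground states are positive, $K\ge j\gamma_\pm$ in the sector $N\pm j$. So $\Psi$ is the grand-canonical ground state.

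For the sector $N$, take two copies without defects. Twice the covariance of $f(0)$ and $f(\tau)$, for a function $f$ of the occupations, is the mean of $[f_1(0)-f_2(0)][f_1(\tau)-f_2(\tau)]$, where the index labels the copy. Reversing all loops that cross level 0 changes the sign of this product unless some loop crosses both levels. By (S), that event has probability at most $2\sum_{z,z'}G(z',z;\tau)G(z,z';-\tau)=O(e^{-g\tau})$ at fixed $L$. Every vector of the sector has the form $f\Psi$, so
\begin{equation}\label{neutral}
K\ge g\quad\text{on the orthogonal complement of $\Psi$ in the sector $N$.}
\end{equation}

To treat particles and holes together, let $c_x=a_x^\dagger$ for the upper sign and $c_x=a_x$ for the lower sign. In the sector $N\pm1$, with ground state $\Omega$, set
\[
u_s=(N_s/2)^{-1/2}\sum_{x\in s}c_x\Psi\quad(s=A,B),\qquad u=u_A+u_B>0,\qquad P_\tau=e^{-\tau(K-\gamma_\pm)} .
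\]
The operator $P_\tau$ is a contraction independent of $\mu$. The susceptibility is the sum of $\frac12\langle u,K^{-1}u\rangle$ over the two sectors, so $Z_\pm=\frac12\langle\Omega,u\rangle^2$.

We bound $u$ by a double commutator, as in Ref.~\cite{tasaki}. For $b=N_s^{-1/2}\sum_xa_x$,
\[
\gamma_++g\|b\Psi\|^2\le\langle[b,[K,b^\dagger]]\rangle=2\rho-\mu-\Delta\mu/2-4t .
\]
Dropping the repulsion felt by one particle gives $\mu_\pm\ge-4t-\Delta\mu$. Hence both $g$ and $g\|b\Psi\|^2$ are at most $2\rho+\Delta\mu/2$. Since $\|b^\dagger\Psi\|^2=1+\|b\Psi\|^2$, in both sectors
\begin{equation}\label{unorm}
\|u\|^2\le(8\rho+2\Delta\mu)/g .
\end{equation}

For a lower bound on $Z_\pm$, insert into copy 1 the operator $c_y$ at time 0, a function $f\ge0$ just after time $\tau$, and then $c^\dagger_{y'}$. Follow the path from $y$ until it first meets level $\tau$, and reverse that arc. The value of $f$ is unchanged, and the operation is injective once the cut is specified. Therefore
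\[
\langle c_{y'}\Psi,fe^{-\tau K}c_y\Psi\rangle\le\sum_z\langle c_z\Psi,e^{-\tau K}c_y\Psi\rangle\,\langle c_{y'}\Psi,fc_z\Psi\rangle .
\]
Summing over $y,y'$ and letting $f$ select one configuration, we find
\begin{equation}\label{point}
P_\tau u\le\sum_s\langle u_s,P_\tau u\rangle\,u_s\le\|u\|^2u .
\end{equation}
Let $\tau\to\infty$ and take the overlap with $\Omega$. This gives $1\le\sum_s\langle\Omega,u_s\rangle^2\le2Z_\pm$, and hence
\begin{equation}\label{Z}
Z_\pm\ge\frac12,\qquad \frac1{2\gamma}\le\chi\le\frac{8\rho+2\Delta\mu}{g\gamma}.
\end{equation}

Summing (\ref{dG}) gives $|\partial_t\chi|\le4\chi^2$, that is, $|\partial_t(1/\chi)|\le4$. At fixed $L$ we may let $\mu\to\mu_\pm$, which yields
\begin{equation}\label{lip}
|\partial_t\mu_\pm|\le4Z_\pm\le(16\rho+4\Delta\mu)/g .
\end{equation}
Thus $g^2$ is Lipschitz in $t$, uniformly in $L$, as long as $g>0$. In particular $t_*>0$.

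From now on fix $t_2<t_*$ and take $L$ large, so that $g\ge g_0>0$ on $[0,t_2]$. Constants $C,c>0$ may depend on $t_2,g_0,\nu,\Delta\mu$, but not on $L$ or $t\in[0,t_2]$. We claim that, whenever $\gamma\ge g_0/10$,
\begin{equation}\label{decay}
0\le G(x,y;\tau)\le Ce^{-c(|x-y|+|\tau|)} .
\end{equation}
First, (\ref{unorm}) gives $\sum_yG(x,y;\pm\tau)\le Ce^{-\gamma_\pm\tau}$ for $\tau>0$, so $\sum_z\chi_{zy}\le C$. Concentric boxes have disjoint sets of boundary bonds. Some box of bounded radius around $y$ therefore has $t\sum_{z\sim z'}\chi_{zy}\le1/2$, with the sum taken across its boundary. Iterating (\ref{simon}) gives exponential decay in space, and the geometric mean of the two bounds is (\ref{decay}).

\medskip
- {\it Source field and analyticity in the hopping.} - Following an idea of Lebowitz and Penrose \cite{lp}, we transport analyticity in one parameter through a zero-free domain in another. We use a standard result on separately analytic functions \cite{siciak}, and include its proof to show the uniformity.

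\medskip\noindent{\bf Lemma 1.} {\it Let $I$ be a compact real interval, $D$ a bounded complex domain and $\Sigma\subset D$ a real segment. Suppose that $|F|\le M$ on $I\times D$ and that $F(t,\cdot)$ is holomorphic. For $z\in\Sigma$, suppose that $F(\cdot,z)$ extends holomorphically to a fixed neighborhood of $I$, with bound $M$. Then, for every open $D'\Subset D$, $F$ extends holomorphically to $I'\times D'$ with bound $CM$. The complex neighborhood $I'$ of $I$ and the constant $C$ do not depend on $F$.}

\smallskip\noindent{\it Proof.} By Vitali's theorem $F$ is continuous in $t$. Its Chebyshev coefficients $F^{(k)}(z)$ on $I$ are holomorphic and bounded by $2M$ on $D$. On $\Sigma$ they are bounded by $2Mq^k$, with a fixed $q<1$. The two-constants theorem gives $|F^{(k)}|\le2Mq^{\theta k}$ on $D'$, with a fixed $\theta>0$. The Chebyshev series therefore converges uniformly on a fixed ellipse around $I$. $\square$

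\medskip\noindent{\bf Lemma 2.} {\it Fix $\mu$, and suppose $\gamma\ge g_0/10$ on an interval $I\subset[0,t_2]$. Then $\chi$ and all $\langle a_x^\dagger a_y\rangle$ extend holomorphically in $t$ to a neighborhood of $I$. The neighborhood and the bounds are independent of $L,x,y$ and $\mu$.}

\smallskip\noindent{\it Proof.} Introduce the source of the effective potential theory, $K_J=K-J\sum_x(a_x+a_x^\dagger)$.

{\it Step 1: no zeros at weak field.} Let $\phi_j$ run over the operators $a_x$ and $a_x^\dagger$ at all sites, on a time grid of spacing $\vartheta$ in $[-\tau,\tau]$. The Heilmann-Lieb theorem \cite{hl} states that a monomer-dimer sum with nonnegative edge weights does not vanish when all monomer weights have positive real part. By the dimer representation and Hurwitz's theorem, the polynomial
\[
{\cal P}(s)=\Big\langle\hat T\prod_j(1-is_j\phi_j)\Big\rangle
\]
has no zero with all ${\rm Im}\,s_j>0$. It is even, has real coefficients, and is affine in each variable. Such polynomials satisfy $\partial_j{\cal P}\,\partial_k{\cal P}\ge{\cal P}\,\partial_j\partial_k{\cal P}$ at all real points \cite{branden}. Where ${\cal P}\ne0$ we can thus define $R_{jk}\ge0$ by $R_{jk}^2=-\partial_j\partial_k\ln|{\cal P}|$.

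For distinct $j,k,l$, shift $s_l$ by $\sigma$ and put $\eta=\sigma/(1+\sigma\partial_l\ln|{\cal P}|)$. Because ${\cal P}$ is affine in $s_l$, the quantity $R_{jk}^2$ becomes
\[
R_{jk}^2+\eta\,\partial_lR_{jk}^2+\eta^2R_{jl}^2R_{lk}^2 .
\]
This is nonnegative for a dense set of real $\eta$, so its discriminant gives
\begin{equation}\label{resolvent}
|\partial_lR_{jk}^2|\le2R_{jk}R_{jl}R_{lk}.
\end{equation}
For coinciding indices, (\ref{resolvent}) follows directly from $R_{jj}=|\partial_j\ln|{\cal P}||$.

Move along the real line $s_j=\vartheta\lambda$ and put $\kappa(\lambda)=\vartheta\max_j\sum_kR_{jk}$. At $\lambda=0$ we have $R_{jj}=0$ and $R_{jk}^2=\langle\hat T\phi_j\phi_k\rangle$, so (\ref{decay}) bounds $\kappa(0)$ by a constant $\kappa_0$. Up to the first zero of ${\cal P}$, (\ref{resolvent}) gives $\kappa(\lambda)\le\kappa_0+\int_0^\lambda\kappa^2$. Hence $\kappa\le2\kappa_0$ for $\lambda\le r:=1/(2\kappa_0)$. The logarithmic derivatives $R_{jj}$ then stay bounded, so no zero is reached for $|\lambda|<r$.

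Set $\lambda=iJ$ and let $\vartheta\to0$. By (\ref{wick}), the polynomials converge locally uniformly to the Dyson series of ${\cal Z}(J)=\langle\Psi,e^{-2\tau K_J}\Psi\rangle$. Thus all zeros of ${\cal Z}$ are imaginary and satisfy $|J|\ge r$, uniformly in $L$ and $\tau$.

{\it Step 2: strong field.} Put $J=\alpha^3$ with $\alpha$ large, and $b_x=a_x-\alpha$. Up to a constant, the on-site part of $K_J/\alpha^2$ is
\[
b_x^\dagger b_x+\frac1{2\alpha^2}\Big(\hat n_x-\alpha^2-\frac12-\mu_x\Big)^2 .
\]
Its expectation in the vacuum of $b_x$ is $\frac12+O(\alpha^{-2})$, and its second eigenvalue is at least 1 by the min-max principle. Subtracting its lowest eigenvalue gives an operator $h_x\ge0$ with a simple ground state, a gap of at least $1/3$, and $b_x^\dagger b_x\le1+h_x$. For complex $|t|\le t_2+1$, the nonconstant part $V_e$ of the hopping on a bond $e=\{x,y\}$, again divided by $\alpha^2$, obeys
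\begin{equation}\label{form}
|\langle\psi,V_e\psi\rangle|\le\delta_0\langle\psi,(1+h_x+h_y)\psi\rangle,\qquad\delta_0=O(1/\alpha).
\end{equation}

Yarotsky's expansion \cite{yarotsky} applies to such forms on any graph of degree at most five, as we briefly recall. Expand a time step of length $\tau_0\ge10$ by inclusion-exclusion over sets $E$ of bonds. If each $V_e$, $e\in E$, is multiplied by a complex number of modulus at most $1/(\tau_0\delta_0)$, the semigroup has norm at most $e^{|E|}$. The Schwarz lemma then bounds the term $E$ by $(2e\tau_0\delta_0)^{|E|}$. An excited site untouched by $E$ costs $e^{-\tau_0/3}$. Weights factorize over connected space-time components. For large $\tau_0$ and then small $\delta_0$, the ground-state energy is therefore a convergent sum of holomorphic cluster weights. The clusters containing a given bond contribute at most $C$.

Fix a sufficiently large $J_0$ and take $J\in[J_0,2J_0]$. Add a small multiple of $a_x^\dagger$, or of $a_x^\dagger a_y$ on one extra bond, and differentiate the energy with respect to its coefficient. By Cauchy's estimate, the expectations of these operators in the ground state of $K_J$ are holomorphic and uniformly bounded for $|t|<t_2+1$.

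{\it Step 3: continuation to zero field.} Let $t\in I$ be real. Denote by ${\cal Z}_1$ and ${\cal Z}_2$ the function ${\cal Z}$ with $a_x^\dagger$ and with $a_x^\dagger a_y$ inserted at time 0. Apply the Heilmann-Lieb theorem with two further monomer variables, and send one of them to zero or infinity. This shows that ${\cal Z}+h{\cal Z}_1$ and ${\cal Z}_1+h{\cal Z}_2$ do not vanish for ${\rm Re}\,h>0$, ${\rm Re}\,J>0$. So ${\cal Z}_1/{\cal Z}$ and ${\cal Z}_2/{\cal Z}_1$ have nonnegative real part for ${\rm Re}\,J>0$. Both are positive at $J_0$, and the Schwarz lemma bounds any such function $\varphi$ by
\[
|\varphi(J)|\le\varphi(J_0)\,\frac{|J+J_0|^2}{J_0\,{\rm Re}\,J}.
\]
Parity gives the corresponding bound in the left half-plane.

Let $D$ be the rhombus with vertices $\pm3J_0$ and $\pm ir/2$. By Step 1, the ratios ${\cal Z}_j/{\cal Z}$ are holomorphic on its closure. On its boundary $|J^2+r^2/4|\le C|{\rm Re}\,J|$. The maximum principle therefore gives
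\[
\big|(J^2+r^2/4)^2\,{\cal Z}_j(J)/{\cal Z}(J)\big|\le C\,{\cal Z}_j(J_0)/{\cal Z}(J_0)\qquad(J\in D).
\]
For $J\in[J_0,2J_0]$, the ratios converge as $\tau\to\infty$ to the expectations of Step 2, because $K_J$ has a unique positive ground state. By Vitali's theorem they converge throughout $D$, and the limits are uniformly bounded on compact subsets. Apply Lemma 1 on a slightly smaller rhombus, with $\Sigma=[J_0,2J_0]$. At $J=0$, the second limit equals $\langle a_x^\dagger a_y\rangle$ and the first has derivative $\sum_y\chi_{xy}$. $\square$

\medskip
- {\it The particle and hole poles.} - Lemma 2 does not reach the edges of the lobe. For that we need a gap above the lowest particle and hole states. Call a vector or function {\it invariant} if it is unchanged by the translations that preserve the sublattices. The vectors $u_s$ and $\Omega$ are invariant. For invariant functions $0\le f,f'\le1$ of the occupations, define
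\begin{align*}
X_T(f,f')&=\langle f'u,P_{3T}fu\rangle,\\
Y_T(f,f')&=\sum_{s,s'}\langle f'u,P_Tu_{s'}\rangle\langle u_{s'},P_Tu_s\rangle\langle u_s,P_Tfu\rangle .
\end{align*}
The form $Y_T$ has rank at most two. We compare it with $X_T$ by handing the extra particle to a second copy during the middle third of its history.

\medskip\noindent{\bf Lemma 3.} {\it For $T\ge1$, with a constant $C_T$ that may also depend on $T$,}
\begin{equation}\label{compare}
X_T\le Y_T+Ce^{-cT},\qquad Y_T\le C_TX_T^{1/2}+Ce^{-cT}.
\end{equation}

\noindent{\it Proof.} We treat particles. For holes, exchange $a$ with $a^\dagger$ and $\gamma_+$ with $\gamma_-$, and reverse all orientations. Both forms are independent of $\mu$, so we choose $\gamma_+=g/10$ and $\gamma_-=9g/10$.

Fix $x$, let $Q$ be the ball of radius $T^2$ around it, and take $y\in Q$. Let $W[\,\cdot\,]$ be the weighted sum over pairs of matchings in which copy 1 has $a_x^\dagger$ at time 0 and $a_y$ at time $3T$, while copy 2 has no defect. We normalize it so that $W[1]\to G(y,x;3T)$. Read $f$ and $f'$ in copy 1, on the levels just after 0 and just before $3T$. We compare
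\begin{align*}
X_{xy}&=W[ff']=\langle\Psi,a_yf'e^{-3TK}fa_x^\dagger\Psi\rangle,\\
Y_{xy}&=\sum_{z,z'\in Q}G(z',z;T)\,\langle\Psi,a_yf'e^{-TK}a_{z'}^\dagger e^{-TK}a_ze^{-TK}fa_x^\dagger\Psi\rangle .
\end{align*}

The path from $x$ to $y$ contains an arc that runs from level $T$ to level $2T$ and stays between them. If both ends lie in $Q$, rule (S) maps the pair injectively to a term of $Y_{xy}$ without changing $f$ or $f'$. Otherwise the path crosses a level $\sigma\in\{T,2T\}$ at some $z\notin Q$. Reversing the arc from $x$ to that crossing bounds the weight of this case by $\sum_\sigma\sum_{z\notin Q}G(z,x;\sigma)G(y,z;3T-\sigma)$. By (\ref{decay}),
\begin{equation}\label{up}
X_{xy}\le Y_{xy}+Ce^{-cT^2}.
\end{equation}

Conversely, a term of $Y_{xy}$ has three paths. They start at $x,z',z'$ and end at $y,z,z$, so at least one runs from $z'$ to $z$. Reverse one such path and restore the two idle edges. The result is a pair counted by $W$, with an oriented arc from $z$ to $z'$. The two restored edges determine this arc, and hence the original term. Each of them lies in a slot occupied in exactly one copy. The number of preimages is thus at most ${\cal N}=N_Q(T)N_Q(2T)$, where $N_Q$ counts the particles of both copies in $Q$.

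The values of $f$ and $f'$ are unchanged unless the arc reaches a level where one of them is read. In that case the new pair belongs to the following event $O$: some arc with one end in $Q\times\{T,2T\}$, and the other on such a level, ends at least $T-\epsilon$ earlier than it starts. Hence $Y_{xy}\le W[{\cal N}(ff'+1_O)]$.

Applying (S) to the arc in $O$ leaves in copy 2 a hole propagator over that duration. Its sum over the free end is at most $Ce^{-\gamma_-T}$, and the four-point function in copy 1 is bounded by (\ref{wick}). So $W[1_O]\le C|Q|e^{-\gamma_-T}$. The Wick bound also gives $W[{\cal N}^2]\le C|Q|^4$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{down}
Y_{xy}\le C|Q|^2\big(X_{xy}^{1/2}+|Q|^{1/2}e^{-\gamma_-T/2}\big).
\end{equation}

The middle factor $e^{-TK}$ in $Y_{xy}$ acts in the sector $N$. By (\ref{neutral}), it differs from $|\Psi\rangle\langle\Psi|$ by at most $e^{-gT}$ in norm. The vectors on its two sides have bounded norms, by $f,f'\le1$ and (\ref{wick}).

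Make this replacement, multiply by $e^{3\gamma_+T}$, and sum over $y\in Q$ and over $x$ in one unit cell. By (\ref{decay}), removing the restrictions to $Q$ costs $Ce^{3\gamma_+T-cT^2}$. The unrestricted sums are exactly $X_T$ and $Y_T$. The other errors are polynomials in $T$ times $e^{(3\gamma_+-g)T}$ or $e^{(3\gamma_+-\gamma_-/2)T}$. Both exponentials are at most $e^{-3gT/20}$. $\square$

\medskip\noindent{\bf Lemma 4.} {\it There is $\delta>0$, independent of $L$ and of $t\in[0,t_2]$, such that $K-\gamma_\pm\ge\delta$ on the invariant vectors of the sector $N\pm1$ orthogonal to $\Omega$.}

\smallskip\noindent{\it Proof.} The strategy is the one by which improved integrability and irreducibility give a gap for Markov operators; see Ref.~\cite{miclo}. Consider a real invariant eigenvector orthogonal to $\Omega$, with a small eigenvalue $\lambda$. Let $\Phi_1,\Phi_2\ge0$ be its normalized positive and negative parts. Positivity of $P_\tau$ and the eigenvalue equation give
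\begin{equation}\label{parts}
P_\tau\Phi_i\ge e^{-\lambda\tau}\Phi_i,\qquad\langle\Phi_1,P_\tau\Phi_2\rangle\le\lambda\tau .
\end{equation}
For the second inequality, pair the eigenvalue equation with each unnormalized part, use $\|P_\tau\|\le1$, and take the geometric mean.

{\it Step 1: each part overlaps $u$.} Define a measure on configurations by $\omega(D)=\|1_Du\|^2$. Put $\varphi_i=\Phi_i/u$ and $D=\{\varphi_i>\xi\}$, so that $\omega(D)\le\xi^{-2}$. By (\ref{point}), $Y_T(1_D,1_D)\le C\omega(D)^2$. Hence (\ref{parts}) and (\ref{compare}) give
\[
\xi\,\omega(D)e^{-3\lambda T/2}\le\langle\Phi_i,P_{3T/2}1_Du\rangle\le X_T(1_D,1_D)^{1/2}\le C\big(\omega(D)+e^{-cT/2}\big).
\]
For large $\xi$ and nonempty $D$, choose $T$ so that $e^{-cT/2}=\omega(D)$. Then $\xi\,\omega(D)^{3\lambda/c}\le C$. If $\lambda\le c/15$, it follows that $\omega(D)\le C\xi^{-5}$, and therefore $\int\varphi_i^4d\omega\le C$. Since $\int\varphi_i^2d\omega=1$, H\"older's inequality gives $\langle\Phi_i,u\rangle=\int\varphi_i\,d\omega\ge c_1>0$.

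The fourth-moment bound also lets us fix a constant $\xi$ with $\|(\Phi_i-\xi u)_+\|\,\|u\|\le c_1/4$. Set $f_i=\min(1,\varphi_i/\xi)$. Whenever $\lambda T\le1/2$,
\[
\langle f_iu,P_Tu\rangle\ge(c_1e^{-1/2}-c_1/4)/\xi=:2c_2>0 .
\]
So there are sublattices $s_1,s_2$ with $\langle f_iu,P_Tu_{s_i}\rangle\ge c_2$. The Cauchy-Schwarz inequality and monotonicity in $\tau$ then give
\begin{equation}\label{slow}
\langle u_{s_i},P_\tau u_{s_i}\rangle\ge c_3>0\qquad(0\le\tau\le2T).
\end{equation}
The constants $c_1,c_2,c_3$ and $\xi$ do not depend on $T$.

{\it Step 2: the sublattices communicate.} We claim that $\langle u_{s_1},P_Tu_{s_2}\rangle\ge c_4>0$ for large $T$, with $c_4$ independent of $T$. For $s_1=s_2$ this is (\ref{slow}). Suppose then that (\ref{slow}) holds for both sublattices.

At $t=0$, one of the vectors $u_s$ either vanishes or decays under $P_\tau$ at the rate $\Delta\mu$ or $1-\Delta\mu$. For this vector, $\langle u_s,P_{\tau_1}u_s\rangle<c_3/2$ at some fixed $\tau_1$. By (\ref{dG}), (\ref{lip}) and (\ref{decay}), the same matrix element is Lipschitz in $t$ near 0, uniformly in $L$. For $T\ge\tau_1$, (\ref{slow}) therefore forces $t\ge t_0$, with a constant $t_0>0$.

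Now use the equation of motion $\partial_\tau a_x=t\sum_{z:z\sim x}a_z+\mu_xa_x-a_x^\dagger a_xa_x$. By (\ref{wick}), the cubic term contributes at most $2\langle\hat n_x\rangle G(x,y;\tau)$ in absolute value. Thus $\partial_\tau G(x,y;\tau)\ge t\sum_{z:z\sim x}G(z,y;\tau)-CG(x,y;\tau)$ for $\tau\ne0$. If $0\notin[\tau-1,\tau]$, integration gives
\[
G(x,y;\tau)\ge ct\sum_{z:z\sim x}\int_{\tau-1}^{\tau}G(z,y;\sigma)\,d\sigma .
\]
Take $x\in A$, sum over $y\in B$, and put $\tau=\pm T$. With (\ref{slow}) and $t\ge t_0$, this proves the claim.

{\it Step 3: conclusion.} We have shown that $Y_T(f_1,f_2)\ge c_2^2c_4$. Fix $T$ so large that the error in (\ref{compare}) is at most half of this number. Then $X_T(f_1,f_2)\ge c_5>0$. On the other hand, $f_iu\le\Phi_i/\xi$, so (\ref{parts}) gives $X_T(f_1,f_2)\le3\lambda T/\xi^2$. Hence $\lambda\ge\min\{c/15,\ 1/(2T),\ c_5\xi^2/(3T)\}$. $\square$

\medskip
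- {\it Resummed process chain series and the quantum phase diagram.} - For real $t\in[0,t_2]$, Lemma 4 and (\ref{unorm}) show that $(\mu_+^L-\mu)(\mu-\mu_-^L)\chi^L$ is holomorphic and uniformly bounded for complex $\mu$ within $\delta/2$ of $[\mu_-^L,\mu_+^L]$. On this interval it is at least $g_0/4$, by (\ref{Z}). So $\Gamma^L=1/\chi^L$ is holomorphic and uniformly bounded in a neighborhood of fixed width of the closed interval.

Cover $[0,t_2]$ by short intervals $I$ of fixed length. By (\ref{lip}), the edges move so little on each $I$ that a single domain $D$ of chemical potentials, containing both edges, serves for all $t\in I$. Let $\Sigma$ be a real segment in the middle of the gap. For $\mu\in\Sigma$, Lemma 2 and (\ref{Z}) make $\Gamma^L$ holomorphic and bounded in $t$ near $I$. Lemma 1 then makes it jointly holomorphic, with neighborhoods and bounds uniform in $L$.

At the edges, $\Gamma^L=0$ and $\partial_\mu\Gamma^L=\mp1/Z_\pm$, which is bounded away from zero. By the implicit function theorem, $\mu_\pm^L(t)$ are holomorphic and uniformly bounded on a complex neighborhood of $[0,t_2]$ that does not depend on $L$.

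Write $\Gamma^L=\sum_k\Gamma_k(\mu)t^k$. The rational function $\Gamma_k$ is determined by the process chains of $\chi$ with at most $k$ hoppings. By the linked-cluster theorem \cite{gelfand}, it is independent of $L$ once $L>2k+2$, since these clusters cannot wind around the torus. We have just shown that it is regular at $\mu_\pm(0)$. Solving
\begin{equation}\label{implicit}
\sum_k\Gamma_k\big(\mu_\pm(t)\big)\,t^k=0
\end{equation}
order by order gives the first $p$ Taylor coefficients of $\mu_\pm^L$ from $\Gamma_0,\dots,\Gamma_p$. These coefficients therefore become independent of $L$ as well.

By Montel's theorem and the identity theorem, $\mu_\pm^L$ converge to holomorphic limits on a neighborhood of $[0,t_2]$. The same argument applies to $\Gamma^L$ on a connected neighborhood of that part of the lobe. Since $t_2<t_*$ was arbitrary, this proves (b) and the analyticity in (a). If $t_*$ were finite and the limiting gap did not tend to zero there, (\ref{lip}) would keep the gap open beyond $t_*$. This contradiction completes (a).

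Equation (\ref{implicit}) also shows that the strong-coupling series and the Landau condition $1/\chi=0$ agree to all orders. A corresponding agreement was observed through eighth order on homogeneous lattices \cite{wang18}.

To prove (\ref{rate}), choose $t_2\in(t_1,t_*)$, and let $F$ be holomorphic and bounded by $M$ on a neighborhood of $[0,t_2]$. We use a logarithmic map as in Ref.~\cite{barvinok}. With $v_j=1-e^{-t_j/w}$, the map $t=-w\ln(1-v)$ sends the disc $|v|\le v_2$ into the rectangle
\[
-w\ln2\le{\rm Re}\,t\le t_2,\qquad|{\rm Im}\,t|\le\pi w/2 .
\]
For small $w$ this rectangle lies in the neighborhood. Expression (\ref{sum}) is the Taylor polynomial of $F(-w\ln(1-v))$. Cauchy's estimate therefore bounds its error on $[0,t_1]$ by $Mq^{p+1}/(1-q)$, with $q=v_1/v_2$. For small $w$ we have $1-q\ge v_2-v_1\ge\frac12e^{-t_1/w}$. This proves (d) for both edges.

The boundary can also be located at fixed chemical potential, as in Ref.~\cite{wei}. Take $\mu_-(0)<\mu<\mu_+(0)$, and let $t_c$ be the first hopping at which $\mu$ meets an edge. Suppose that $t_c<t_*$ and that the slope of this edge is nonzero at $t_c$. By (b), $\Gamma(\cdot,\mu)$ is analytic on $[0,t_c]$, positive before $t_c$, and has a simple zero there. Thus
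\begin{equation}
\chi=\frac{Z_\pm(t_c)}{|\mu_\pm'(t_c)|\,(t_c-t)}+O(1).
\end{equation}
The divergence exponent, a fitting parameter in hypergeometric continuation \cite{sanders}, is exactly 1 at all such points. The estimate above, applied to $F=\Gamma(\cdot,\mu)$, shows that the smallest positive zero of $S_p^w\Gamma$ converges to $t_c$ exponentially fast for every sufficiently small $w$.

If $t_c$ is the only singularity of $\chi$ in the disc $|t|\le t_c$, the ratios of successive coefficients of $\chi$ converge geometrically, with no $1/p$ term to extrapolate. Formula (\ref{sum}) needs no such assumption about complex singularities.

\medskip
- {\it The time-of-flight pictures.} - After a long free expansion, the absorption picture is proportional to $n({\bf k})$. Inside a lobe, $\langle a_x^\dagger a_y\rangle$ does not depend on $\mu$. On each short interval $I$ we may therefore place $\mu$ in the middle of the gap. Lemma 2 then bounds these correlations by $C$ on a fixed complex neighborhood of $[0,t_2]$. On the real interval they obey (\ref{decay}). The two-constants theorem gives
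\begin{equation}
|\langle a_x^\dagger a_y\rangle|\le Ce^{-c|x-y|}
\end{equation}
on a smaller complex neighborhood, with new constants.

The sum (\ref{nk}) is thus holomorphic and bounded there, uniformly in $L$ and ${\bf k}$. Its Taylor coefficients are finite sums of process chains and are independent of $L$ for large $L$. The arguments used for the edges now prove (c) and the remaining case of (d), which completes the proof of the theorem.

In particular, formula (\ref{sum}) converges to the exact time-of-flight picture at every hopping below the tip of every Mott and CDW lobe. The convergence is uniform in momentum, so it covers both the central peak and the superlattice satellites at $(\pm\pi,\pm\pi)$.

\end{document}
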